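# A short proof of the Frauenfelder–Weber correspondence between regularized critical points and collision orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder and Weber proved that the critical points of a non-local regularized action functional correspond bijectively to the periodic collision orbits of a twisted Zeeman system. We give a short, self-contained proof of the full theorem. The integral terms in the gradient of the functional combine into one scalar function, the energy. With the energy as an unknown, the critical point equation becomes the Levi-Civita system of ordinary differential equations. The non-locality then only prescribes the mean value of a first integral, and hence its value.

## 1. Introduction

### 1.1. The theorem

Identify $\mathbb R^2$ with $\mathbb C$ and write $\langle u,v\rangle=\operatorname{Re}(\bar uv)$. A dot denotes differentiation in physical time $t$, and a prime differentiation in regularized time $\tau$. An integral without limits means $\int_0^1 d\tau$, and $\|z\|^2=\int|z|^2$.

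Let $\mathfrak Q\subset\mathbb C$ be an open set containing $0$. Let $A:\mathbb R\times\mathfrak Q\to\mathbb C$ and $f:\mathfrak Q\to\mathbb R$ be smooth, with
$$A(t+1,q)=A(t,q)+\nabla f(q).$$
Thus $\theta_t=\langle A(t,\cdot),dq\rangle$ is an arbitrary twisted-periodic $1$-form in the sense of [FW]. The fields $E=-\partial_tA$ and $B=\partial_1A^2-\partial_2A^1$ are $1$-periodic in $t$. The *twisted Zeeman system* is
$$\ddot q=-\frac q{|q|^3}+E(t,q)-iB(t,q)\,\dot q. \tag{1}$$

**Collision orbits.** The set $\operatorname{Coll}\mathcal S$ consists of the loops $q\in W^{1,2}(\mathbb R/\mathbb Z,\mathfrak Q)$ with the following properties.

- **(C1)** The loop has finitely many zeros, called collisions, and solves (1) elsewhere. It may have no collisions.
- **(C2)** The direction $\alpha=q/|q|$ and the energy $e=\frac12|\dot q|^2-1/|q|$ extend continuously over the collisions.
- **(C3)** The function $\beta=|q|\dot\alpha$ tends to $0$ at each collision.

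We regard loops as functions on $\mathbb R$.

**The regularized functional.** Let $\mathcal L$ be the set of smooth maps $z:\mathbb R\to\mathbb C$, not identically zero, such that $z^2$ takes values in $\mathfrak Q$ and $z(\tau+1)=\epsilon z(\tau)$ for a constant sign $\epsilon=\pm1$. For $z\in\mathcal L$ put
$$t_z(\tau)=\frac1{\|z\|^2}\int_0^\tau|z|^2,\qquad 
\mathcal M(z)=\int\big\langle A(t_z,z^2),(z^2)'\big\rangle-f\big(z(0)^2\big),$$
$$\mathcal B(z)=2\|z\|^2\|z'\|^2+\frac1{\|z\|^2}+\mathcal M(z).$$
Note that $t_z(0)=0$ and $t_z(\tau+1)=t_z(\tau)+1$. We write $z\in\operatorname{Crit}\mathcal B$ if $d\mathcal B(z)\xi=0$ for all smooth $\xi$ with $\xi(\tau+1)=\epsilon\xi(\tau)$. Both $\mathcal B(z)$ and $t_z$ are unchanged under $z\mapsto-z$.

**Theorem** ([FW, Theorem A and §4.5]). *For $z\in\operatorname{Crit}\mathcal B$ the map $t_z$ is a homeomorphism of $\mathbb R$, and $\mathcal Q(z)=z^2\circ t_z^{-1}$ defines a bijection*
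$$\mathcal Q:\ \operatorname{Crit}\mathcal B/\{\pm1\}\longrightarrow\operatorname{Coll}\mathcal S .$$

The zeros of $z$ correspond under $t_z$ to the collisions of $\mathcal Q(z)$. In particular, critical points with zeros correspond to orbits with collisions.

### 1.2. Previous work

Barutello, Ortega and Verzini [BOV] introduced the non-local functional for the forced Kepler problem $\ddot q=-q/|q|^3+p(t)$ and related its critical points to solutions with collisions. Frauenfelder [F] treated a time-independent magnetic field with a time-periodic electric potential. The theorem above is due to Frauenfelder and Weber [FW]. Theirs is the only proof in this generality that I know.

That proof uses about twenty intermediate statements.

- From $z$ to $q$, it turns the delay equation for $z$ into a second delay equation for $q$. Solving an auxiliary differential equation gives (1) with an unknown Coulomb constant on each collision-free interval. These constants are matched across collisions and then evaluated by integration. This scheme goes back to [BOV, §3] and is also used in [F]. Finiteness of the collision set and continuity of the energy require separate arguments.
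- From $q$ to $z$, it derives $|t|^{2/3}$ collision asymptotics, computes the limits of two derivatives, proves an integral identity for the energy, and rebuilds the delay equation term by term.

There is also a local regularization, the Levi-Civita transformation [L] in extended phase space. For potential perturbations, Boscaggin, Ortega and Zhao [BOZ, §4.1] showed that its solutions correspond to solutions with continuous direction and energy; see also [Z]. That result does not involve the functional $\mathcal B$, and the introduction of [F] presents extended phase space as a different approach.

### 1.3. What is new

The contribution of this paper is the proof. Its main step, Proposition 3, shows directly that the non-local and the local regularization give the same equation. One first integral $K$ then supplies the Coulomb constant, the finiteness of the collision set and the continuity of the energy. Since Proposition 3 is an equivalence, it serves both directions of the theorem. No delay equation for $q$, matching of constants, collision asymptotics or integral identity for the energy is needed.

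Lemma 1 is the classical Levi-Civita computation with a magnetic term. The continuation through collisions in Section 4 follows the idea of [BOZ, §4.1]. We phrase it as path lifting, which settles the choice of signs, the periodicity and the uniqueness together. All of this is proved below, and no result from the references is assumed.

Section 5 deduces the Hamiltonian Theorems B and C of [FW], now also for $f\ne0$. It also shows that (C3) and the $W^{1,2}$ condition are redundant.

## 2. The Levi-Civita system

Fix a constant $N>0$. For a complex function $z$ and real functions $t,h$ of $\tau$, put
$$P=2\langle\bar zE,z'\rangle=\langle E,(z^2)'\rangle,\qquad G=|z|^2\big(\bar zE-2NiBz'\big),\qquad K=2N^2|z'|^2-h|z|^2,$$
where $E$ and $B$ are evaluated at $(t,z^2)$. Consider the system
$$Nt'=|z|^2,\qquad h'=P,\qquad 2N^2z''=hz+G. \tag{LC}$$
Its right-hand sides are smooth, including at $z=0$.

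**Lemma 1.**

(a) *$K$ is constant along solutions of* (LC).

(b) *Let $z,t$ be smooth on an open interval, with $z$ nowhere zero and $Nt'=|z|^2$. Define $q$ by $q\circ t=z^2$, and let $e$ be its energy. Then $(z,t,h)$ solves* (LC) *with $K=1$ if and only if $q$ solves* (1) *and $h=e\circ t$.*

*Proof.* (a) Since $\langle iz',z'\rangle=0$,
$$K'=2\langle 2N^2z''-hz,z'\rangle-h'|z|^2=2\langle G,z'\rangle-P|z|^2=0 .$$

(b) We suppress composition with $t$. From $\frac d{dt}=\frac N{|z|^2}\frac d{d\tau}$ we get
$$\dot q=\frac{2Nz'}{\bar z},\qquad e|z|^2=2N^2|z'|^2-1. \tag{2}$$
So $K=1$ is equivalent to $h=e$. Differentiating $\dot q$ gives
$$\bar z|z|^2\,\ddot q=2N^2z''-\frac{2N^2|z'|^2}{\bar z}=2N^2z''-ez-\frac1{\bar z}.$$
Also $\bar z|z|^2\,q/|q|^3=1/\bar z$ and $\bar z|z|^2(E-iB\dot q)=G$. Therefore
$$\bar z|z|^2\Big(\ddot q+\frac q{|q|^3}-E+iB\dot q\Big)=2N^2z''-ez-G .$$
Thus, when $h=e$, equation (1) is equivalent to the third equation of (LC). Moreover (1) implies $\dot e=\langle E,\dot q\rangle$, which is the second equation. ∎

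## 3. Critical points solve the Levi-Civita system

In this section $z\in\mathcal L$, $N=\|z\|^2$ and $t=t_z$. The first equation of (LC) then holds by definition. Let $W:\mathbb R\to\mathbb R$ be the primitive of $P$ with $\int W|z|^2=0$, and put
$$h_z=W+2N\|z'\|^2-\frac1N .$$
For $h=h_z+c$ with $c$ constant, we have $\int K=2N^2\|z'\|^2-\int h|z|^2=1-cN$. Hence
$$h_z\text{ is the unique primitive }h\text{ of }P\text{ for which }\textstyle\int K=1. \tag{3}$$

**Lemma 2.** *The differentials of $\mathcal M$ and $\mathcal B$ are*
$$d\mathcal M(z)\xi=\frac2N\int\langle Wz+G,\xi\rangle,\qquad d\mathcal B(z)\xi=\frac2N\int\langle h_zz+G-2N^2z'',\xi\rangle .$$

*Proof.* Write $\delta$ for the derivative in the direction $\xi$. Put $x=z^2$, so that $\delta x=2z\xi$. The spatial Jacobian $DA$ has the property that $DA-DA^{\mathsf T}$ is multiplication by $iB$. For $A=A(t,x)$ the chain rule therefore gives
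$$\begin{aligned}
\delta\langle A,x'\rangle-\langle A,\delta x\rangle'
&=\langle -E\,\delta t+DA\,\delta x,\;x'\rangle-\langle -E\,t'+DA\,x',\;\delta x\rangle\\
&=\langle t'E-iBx',\delta x\rangle-\langle E,x'\rangle\,\delta t\\
&=\tfrac2N\langle G,\xi\rangle-W'\,\delta t .
\end{aligned}$$
Integrate over $[0,1]$. The boundary term is $\int\langle A,\delta x\rangle'=\langle\nabla f(x(0)),\delta x(0)\rangle$, and it cancels the variation of $-f(x(0))$.

Next, $\delta t$ vanishes at $0$ and $1$, and varying $Nt'=|z|^2$ gives $N\delta t'=2\langle z,\xi\rangle-t'\delta N$. Since $\int Wt'=0$,
$$-\int W'\,\delta t=\int W\,\delta t'=\frac2N\int\langle Wz,\xi\rangle .$$
This proves the first formula. The second follows by adding
$$\delta\Big(2N\|z'\|^2+\frac1N\Big)=\Big(2\|z'\|^2-\frac1{N^2}\Big)\,2\!\int\langle z,\xi\rangle-4N\int\langle z'',\xi\rangle .\qquad∎$$

**Proposition 3.** *A loop $z\in\mathcal L$ is critical if and only if there is a function $h$ such that $(z,t_z,h)$ solves* (LC) *on $\mathbb R$, with $N=\|z\|^2$ and $K=1$.*

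*Proof.* If such an $h$ exists, then $h=h_z$ by (3), and $d\mathcal B(z)=0$ by Lemma 2.

Conversely, let $z$ be critical and take $h=h_z$. By Lemma 2, the smooth function $R=hz+G-2N^2z''$ vanishes on $[0,1]$, so (LC) holds there. By Lemma 1(a), $K$ is constant on $[0,1]$, and by (3) its mean is $1$. Hence $K=1$ on $[0,1]$. In particular $(z(0),z'(0))\ne(0,0)$.

It remains to pass from $[0,1]$ to $\mathbb R$. Since $P$ is $1$-periodic, $h(\tau+1)-h(\tau)$ is a constant $c$, and so
$$R(\tau+1)=\epsilon\big(R(\tau)+c\,z(\tau)\big).$$
Both $R$ and $R'$ vanish at $0$ and at $1$. Thus $cz(0)=cz'(0)=0$, which forces $c=0$. Hence $R=0$ on $\mathbb R$, and $K=1$ on $\mathbb R$ by Lemma 1(a). ∎

## 4. Proof of the theorem

**Step 1: $\mathcal Q$ takes values in $\operatorname{Coll}\mathcal S$.** Let $z$ be critical, with $N$, $t=t_z$ and $h$ as in Proposition 3. At a zero $\tau_*$ of $z$, the equations $K=1$ and (LC) give
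$$2N^2|z'(\tau_*)|^2=1,\qquad z''(\tau_*)=0. \tag{4}$$
So $z$ has finitely many zeros per period. Hence $t$ is a homeomorphism of $\mathbb R$, and a local diffeomorphism away from these zeros. The map $q=z^2\circ t^{-1}$ is continuous and $1$-periodic. By Lemma 1(b) it satisfies (C1), and $h\circ t^{-1}$ is a continuous extension of $e$.

By (4), near $\tau_*$ we can write $z=(\tau-\tau_*)u$ with $u$ smooth, $u(\tau_*)\ne0$ and $u'(\tau_*)=0$. Then
$$\alpha\circ t=u/\bar u,\qquad \beta\circ t=N\,(u/\bar u)' .$$
Both extend continuously to $\tau_*$, and the second vanishes there. This proves (C2) and (C3).

Finally, (2) gives $\int_0^1|\dot q|^2dt=4N\|z'\|^2<\infty$. Since $q$ is continuous, and smooth off finitely many points per period, it lies in $W^{1,2}$.

**Step 2: $\mathcal Q$ is surjective.** Let $q\in\operatorname{Coll}\mathcal S$. Then $1/|q|=\frac12|\dot q|^2-e$ is integrable over a period. Define
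$$\frac1N=\int_0^1\frac{dr}{|q(r)|},\qquad \sigma(s)=N\int_0^s\frac{dr}{|q(r)|}.$$
The map $\sigma$ is an increasing homeomorphism of $\mathbb R$ with $\sigma(0)=0$ and $\sigma(s+1)=\sigma(s)+1$. Put
$$t=\sigma^{-1},\qquad x=q\circ t,\qquad h=e\circ t,\qquad Z=x^{-1}(0).$$
The functions $x$ and $h$ are continuous and $1$-periodic, and $Z$ is finite modulo $1$.

On each component $I$ of $\mathbb R\setminus Z$, the function $t$ is smooth with $Nt'=|x|$, and $x$ has exactly two smooth square roots $\pm\zeta$. By Lemma 1(b), $(\pm\zeta,t,h)$ solves (LC) on $I$ with $K=1$. Forgetting the sign gives a well-defined $1$-periodic map
$$\gamma=[\zeta,\zeta']:\ \mathbb R\setminus Z\longrightarrow X:=(\mathbb C^2\setminus\{0\})/\{\pm1\}.$$

We claim that $\gamma$ extends continuously to $\mathbb R$. Let $\tau\in I$ tend to an endpoint $\tau_*\in Z$. Then $\zeta\to0$, so $K=1$ gives $2N^2|\zeta'|^2\to1$. By (LC), $\zeta''$ stays bounded. Hence $\zeta'$ has a limit $v$ with $2N^2|v|^2=1$, and $\zeta/(\tau-\tau_*)\to v$. It follows that
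$$\alpha(t(\tau_*))=\lim\frac{\zeta^2}{|\zeta|^2}=2N^2v^2 .$$
This equation determines $v$ up to sign, and by (C2) it is the same on both sides of $\tau_*$. So the two one-sided limits $[0,v]$ of $\gamma$ agree, which proves the claim.

The projection $\mathbb C^2\setminus\{0\}\to X$ is a double covering. Therefore $\gamma$ has exactly two continuous lifts $\pm(z,w):\mathbb R\to\mathbb C^2\setminus\{0\}$. The translate $(z,w)(\cdot+1)$ is also a lift, so $z(\tau+1)=\epsilon z(\tau)$ for a constant sign $\epsilon$.

Off $Z$ we have $w=z'$, and the continuous map $y=(z,w,t,h)$ solves (LC), written as a first order system $y'=F(y)$ with $F$ smooth. Since $Z$ is locally finite, $y(\tau)=y(0)+\int_0^\tau F(y)$ for all $\tau$. So $y$ is a smooth solution on all of $\mathbb R$, with $K=1$, and $z\in\mathcal L$.

Integrating $Nt'=|z|^2$, with $t(0)=0$ and $t(1)=1$, gives $N=\|z\|^2$ and $t=t_z$. By Proposition 3, $z$ is critical, and $\mathcal Q(z)=x\circ t^{-1}=q$.

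**Step 3: $\mathcal Q$ is injective modulo sign.** Keep the notation of Step 2, and let $\tilde z$ be any critical point with $\mathcal Q(\tilde z)=q$. The substitution $r=t_{\tilde z}$ gives
$$\sigma(t_{\tilde z}(\tau))=N\tau/\|\tilde z\|^2 .$$
Taking $\tau=1$ shows that $\|\tilde z\|^2=N$. Hence $t_{\tilde z}=t$ and $\tilde z^2=x$. So $(\tilde z,\tilde z')$, which never vanishes by (4), lifts $\gamma$ off $Z$, and by continuity everywhere. Therefore $\tilde z=\pm z$. ∎

## 5. Complements

### 5.1. The Hamiltonian theorems

For $z\in\mathcal L$ and smooth $\eta$ with $\eta(\tau+1)=\epsilon\eta(\tau)$, the Hamiltonian action of [FW] is
$$\mathcal A(z,\eta)=\int\langle\eta,z'\rangle+\mathcal M(z)-\frac{\|\eta\|^2}{8N}+\frac1N,\qquad N=\|z\|^2 .$$
It is considered there for $f=0$, but the formula makes sense for every $f$. Let $a(t,z)=2\bar zA(t,z^2)$ be the vector potential pulled back by the squaring map. Below, $\dot a=\partial_ta$ and $\operatorname{rot}a$ are evaluated at $(t_z,z)$.

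**Corollary 4** (for $f=0$, [FW, Theorems B and C]). *The maps $(z,\eta)\mapsto z$ and $z\mapsto(z,4Nz')$ are mutually inverse bijections between $\operatorname{Crit}\mathcal A$ and $\operatorname{Crit}\mathcal B$, compatible with the change of sign. Critical points of $\mathcal A$ satisfy*
$$z'=\frac\eta{4N},\qquad \eta'=\frac{\|\eta\|^2-8}{4N^2}\,z+\operatorname{grad}\mathcal M(z),$$
*where the $L^2$-gradient of $\mathcal M$ is*
$$\operatorname{grad}\mathcal M(z)=\frac{2z}N\Big(\int_\tau^1\langle\dot a,z'\rangle-\int_0^1t_z\langle\dot a,z'\rangle\Big)-\frac{|z|^2}N\,\dot a-(\operatorname{rot}a)\,iz' .$$

*Proof.* Completing the square, as in [FW, §5.6], gives
$$\mathcal A(z,\eta)=\mathcal B(z)-\frac{\|\eta-4Nz'\|^2}{8N}.$$
The derivative in $\eta$ vanishes exactly when $\eta=4Nz'$. At such points the last term has zero differential. This proves the bijection.

By Lemma 2, $\operatorname{grad}\mathcal M=\frac2N(Wz+G)$. At a critical point we therefore have
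$$\eta'=4Nz''=\tfrac2N(h_zz+G)=\big(4\|z'\|^2-2/N^2\big)z+\operatorname{grad}\mathcal M,$$
which is the stated equation.

Finally, $\dot a=-2\bar zE$ and $\operatorname{rot}a=4|z|^2B$. So $\frac2NG$ gives the last two terms of the stated gradient, and $P=-\langle\dot a,z'\rangle$. From $0=\int Wt_z'=W(1)-\int t_zP$ we get $W(\tau)=\int t_zP-\int_\tau^1P$, which gives the first term. ∎

### 5.2. Two redundant conditions

**Corollary 5.** *Every continuous loop $q:\mathbb R/\mathbb Z\to\mathfrak Q$ satisfying* (C1) *and* (C2) *lies in $W^{1,2}$ and satisfies* (C3).

*Proof.* Step 2 did not use (C3), and it used $q\in W^{1,2}$ only to show that $1/|q|$ is integrable. Between collisions, (1) gives the Lagrange–Jacobi identity
$$\frac d{dt}\langle q,\dot q\rangle=\frac1{|q|}+2e+\langle q,E-iB\dot q\rangle .$$
The quantity $|q|^2|\dot q|^2=2e|q|^2+2|q|$ is bounded. Hence $\langle q,\dot q\rangle$ and the last two terms of the identity are bounded, and the positive function $1/|q|$ is integrable. Step 2 now gives $q=\mathcal Q(z)$ with $z$ critical, and Step 1 gives $q\in\operatorname{Coll}\mathcal S$. ∎

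### 5.3. The role of smoothness

The last paragraph of the proof of Proposition 3 uses three derivatives of $z$ at $\tau=0$. This cannot be avoided, because the theorem fails for loops that are only $C^2$.

To see this, take $\mathfrak Q=\mathbb C$. Choose a continuous $q:[0,1]\to[0,\infty)$ that vanishes at both ends and is smooth and positive in between. Let it agree near $0$ and near $1$ with rectilinear Kepler motions of different energies. Then $E(t)=\ddot q+q^{-2}$ has compact support in $(0,1)$. Extend $E$ periodically and put $A=-\int_0^tE$. This potential is twisted-periodic with linear $f$, and $B=0$.

The construction of Step 2 on the single interval $(0,1)$ gives a positive solution $z$ of (LC) with $K=1$, $N=\|z\|^2$ and $t=t_z$. Both $z$ and $z''$ vanish at the ends, and $z'(1)=-z'(0)$. So the antiperiodic extension of $z$ is $C^2$. Statement (3) and Lemma 2 hold for $C^2$ loops with the same proofs, and they give $d\mathcal B(z)=0$. But the energy of $\mathcal Q(z)$ jumps at integer times.
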